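\documentclass[onecolumn,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Non-integrability of the quantum Ising-Kawasaki chain for arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantum spin-1/2 chain obtained by symmetrizing the generator of Kawasaki dynamics for a classical Ising ring. Numerical level statistics have indicated that it is non-integrable for generic uniform coupling. We prove non-integrability for every choice of finite couplings, uniform or disordered, except at the Heisenberg point where they all vanish. On a ring of $N$ sites, any conserved quantity of range at most $N/2-3$ is a combination of the identity, the magnetization and the Hamiltonian. A single nonzero coupling suffices, and the range is optimal up to an additive constant. For a uniform coupling $\kappa\neq0$ we also exclude quasi-local conserved quantities whose tails decay exponentially at a rate of at least $3\ln(10\cosh2\kappa)$. The proofs show that an extra charge would force an exact few-magnon Bethe Ansatz, and then compute the obstruction to it.
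\end{abstract}

\maketitle

\section{Introduction}

A master equation with detailed balance defines a quantum Hamiltonian with the same spectrum. When that Hamiltonian is integrable, the classical relaxation can be solved exactly. The standard example is the symmetric exclusion process, which maps to the Heisenberg ferromagnet~\cite{Schutz}. It is natural to ask whether any of this structure survives when the classical particles interact.

The basic test case is the Ising chain with Kawasaki spin-exchange dynamics~\cite{Kawasaki}. Its quantum counterpart, the Ising-Kawasaki chain, has four-spin interactions. It was studied for uniform couplings by Grynberg~\cite{Grynberg} and derived for arbitrary couplings by Vinet, Longpr\'e and Witczak-Krempa~\cite{VLW}. The latter authors solved the one- and two-magnon sectors of the uniform chain. They also found Wigner level statistics for $N\le25$ and $0.1\le|\kappa|\le1$, where $\kappa=\beta J$, and concluded that the chain is generically non-integrable. They left the analysis of the disordered chain open. Here we take integrability to mean the existence of extra local conserved quantities, and settle the question for all finite couplings: the chain is integrable if and only if every coupling vanishes (Theorem~\ref{thm:local}). For uniform couplings we also treat charges with exponential tails (Theorem~\ref{thm:tails}).

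Proofs of the absence of local charges began with Shiraishi's work on the XYZ chain in a field~\cite{Shiraishi}. They now cover the mixed-field Ising chain~\cite{Chiba}, broad classes with two-spin interactions~\cite{SCS,ShiraishiNNN}, and the Fredkin and Motzkin chains~\cite{Fredkin,Minimal,Motzkin}. Two general results are close to our problem but do not decide it. Hokkyo's test~\cite{Hokkyo} requires that no traceless operator on one site commute with the interaction between neighboring sites. This fails here once spins are grouped to make the interaction nearest-neighbor, because $\sigma^z$ on the third spin from a cut commutes with every term crossing the cut. De Roeck, Hannani and Mehta~\cite{DHM} proved that almost every member of a translation-invariant analytic family is non-integrable, provided one member is known to be. All these works concern strictly local densities, and the extension to quasi-local charges~\cite{Ilievski} is posed as an open question in~\cite{DHM}.

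Our route follows an old idea from scattering theory: a higher conservation law forbids diffraction~\cite{Kulish,SW,Parke,Sutherland}. We use an algebraic form of this idea that needs no asymptotic states. To control tails we continue the total momentum to complex values, as in Thomas's treatment of periodic Schr\"odinger operators~\cite{Thomas}.

Section~\ref{sec:model} defines the chain and states the results. Section~\ref{sec:local} proves Theorem~\ref{thm:local} by examining one, two and three magnons. Section~\ref{sec:tails} proves Theorem~\ref{thm:tails}, with two sets of estimates placed in the appendices. Section~\ref{sec:conclusion} discusses what remains open.

\section{The Model}\label{sec:model}

Take a ring of $N$ spins with Boltzmann weight $\pi\propto\exp(\sum_i\kappa_is_is_{i+1})$, where the $\kappa_i=\beta J_i$ are arbitrary real numbers. Antiparallel spins on the bond $(i,i+1)$ are exchanged at the rate
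\begin{equation}\label{eq:rate}
W=\tfrac12\left[1-\tanh(\kappa_{i-1}s_{i-1}s_i+\kappa_{i+1}s_{i+1}s_{i+2})\right].
\end{equation}
We label a configuration by the set $X=\{x_1<\dots<x_m\}$ of its down spins, or magnons. The differences $x_{j+1}-x_j$ are its \emph{gaps}, and $\diam X=x_m-x_1$. The Hamiltonian of~\cite{VLW} is
\begin{equation}\label{eq:H}
H=-\pi^{1/2}\mathcal L\,\pi^{-1/2},\qquad (\mathcal Lu)(X)=\sum_YW(X\to Y)\,[u(Y)-u(X)].
\end{equation}
Its diagonal entries are the escape rates, and its off-diagonal entries are $-[W(X\to Y)W(Y\to X)]^{1/2}$.

It is convenient to work with
\begin{equation}
L=-2H=L_++L_0+L_- .
\end{equation}
Here $(L_+\psi)(X)$ is a weighted sum of the values $\psi(X')$, where $X'$ is obtained from $X$ by moving one magnon from a site $i$ to an empty site $i+1$, and $L_-$ is the transpose of $L_+$. The amplitude of the move is $h_i$ if the spins at $i-1$ and $i+2$ are parallel and $h_it_i$ otherwise, with
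\begin{equation}\label{eq:ht}
h_i=\sech(\kappa_{i+1}-\kappa_{i-1}),\qquad t_i=\frac{\cosh(\kappa_{i+1}-\kappa_{i-1})}{\cosh(\kappa_{i+1}+\kappa_{i-1})}.
\end{equation}
To find the diagonal part, write the hyperbolic tangent in Eq.~(\ref{eq:rate}) as $\alpha_i^-s_{i-1}s_i+\alpha_i^+s_{i+1}s_{i+2}$, where $2\alpha_i^\pm=\tanh(\kappa_{i+1}+\kappa_{i-1})\pm\tanh(\kappa_{i+1}-\kappa_{i-1})$. Multiplying the rate by $(1-s_is_{i+1})/2$, summing over bonds and setting $s_i=1-2n_i$ gives
\begin{gather}
L_0=\sum_i\left(v_in_i+U_in_in_{i+1}+V_in_in_{i+2}\right),\\
U_i=2(1+\alpha^-_{i+1}+\alpha^+_{i-1}),\qquad V_i=-2(\alpha^-_{i+1}+\alpha^+_i).
\end{gather}
We will not need the general form of $v_i$. Note that $t_i=1$ if and only if $\kappa_{i-1}\kappa_{i+1}=0$, and then $\alpha_i^\pm=\tanh\kappa_{i\pm1}$. Hence
\begin{equation}\label{eq:flat}
t_i=1\ \text{for all }i\quad\Longrightarrow\quad
\kappa_i\kappa_{i+2}=0,\quad U_i=2+4\tanh\kappa_i,\quad V_i=-2(\tanh\kappa_i+\tanh\kappa_{i+1}).
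\end{equation}

\subsection{Conserved quantities}

The magnon number $\hat n=\sum_in_i=N/2-S^z_T$ commutes with $H$. We say that an operator has range $r$ if it is a sum of terms, each acting on at most $r$ consecutive sites. We do not assume that it is Hermitian, translation invariant, or commutes with $S_T^z$.

\begin{theorem}\label{thm:local}
Suppose that $\kappa_1,\dots,\kappa_N$ are not all zero. If $Q$ has range $r\le N/2-3$ and $[H,Q]=0$, then $Q$ is a linear combination of $1$, $S^z_T$ and $H$.
\end{theorem}

When all couplings vanish, $H$ is the integrable Heisenberg chain, so the classification is complete. The bound on $r$ cannot be raised to $N/2+4$, since $H^2$ has at most that range. Conjugation by $\pi^{1/2}$ increases a range by at most two, so the same conclusion holds for the Markov generator $\mathcal L$ when $r\le N/2-5$.

On the infinite chain we expand operators, modulo constants, in the basis $\{1,\sigma^-,\sigma^+,\sigma^-\sigma^+\}$ on each site:
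\begin{equation}\label{eq:Q}
Q=\sum_{X,Y}c(X,Y)\,\sigma^-_X\sigma^+_Y,\qquad Q(X,Y)=\sum_{Z\subset X\cap Y}c(X\setminus Z,Y\setminus Z).
\end{equation}
Here $X,Y\subset\mathbb Z$ are finite, $\sigma^\pm_X=\prod_{x\in X}\sigma_x^\pm$, and $c(\emptyset,\emptyset)=0$. The second formula gives the matrix elements between finite sets of magnons. We call $Q$ \emph{conserved} if $(LQ)(X,Y)=(QL)(X,Y)$ for all $X,Y$. Both sides are finite sums.

\begin{theorem}\label{thm:tails}
Let $\kappa_i=\kappa\ne0$ for all $i\in\mathbb Z$, and put $\Lambda=(10\cosh2\kappa)^3$. Let $Q$ be conserved, with $c(X+1,Y+1)=e^{ip}c(X,Y)$ for some real $p$, and suppose that
\begin{equation}\label{eq:decay}
|c(X,Y)|\le C_{|X|,|Y|}\,\Lambda^{-\diam(X\cup Y)} .
\end{equation}
Then $Q$ is a linear combination of $\hat n$ and $H$.
\end{theorem}

The constants $C_{m,n}$ may grow arbitrarily fast with $m$ and $n$. In particular, Eq.~(\ref{eq:decay}) holds for the sum of translates of a density $\sum_rq_r$, where $q_r$ acts on $r$ consecutive sites and $\|q_r\|=O(\Lambda_1^{-r})$ with $\Lambda_1>\Lambda$. Indeed, inverting Eq.~(\ref{eq:Q}) by inclusion-exclusion bounds each coefficient of $q_r$ by $2^{|X|}\|q_r\|$.

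\subsection{Reduction to few magnons}\label{sec:reduction}

Theorem~\ref{thm:local} can also be studied on $\mathbb Z$. A nontrivial basis string contained in an arc of at most $N/2$ sites has a unique lift to an interval of that size, up to translation by $N$. The terms of $L$, $Q$ and $[L,Q]$ all fit in such arcs, since $r+3\le N/2$. Lifting every term therefore gives $N$-periodic operators on $\mathbb Z$, and the lifted $Q$ is conserved. It suffices to prove that it is a combination of $\hat n$ and $L$.

In both theorems, the part of $Q$ with a given value of $\nu=|X|-|Y|$ is conserved separately. Taking adjoints, we may assume $\nu\ge0$. We call $Q$ \emph{neutral} if $\nu=0$. If $Q\neq0$, let $n$ be the smallest $|Y|$ for which $c$ is nonzero. By Eq.~(\ref{eq:Q}), $Q$ coincides with $c$ on the block with $|X|=n+\nu$ and $|Y|=n$. This \emph{lowest block} thus satisfies $Lc=cL$.

\begin{lemma}\label{lem:escape}
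Let $m\ge2$ and $K\in\{L,L_+\}$.

(a) Let $u\ne0$ be an $m$-magnon wave function whose support has largest diameter $\Delta<\infty$. If $K=L$, assume that the support is finite. Then $Ku$ is nonzero at some configuration of diameter $\Delta+1$.

(b) Let $c(X,Y)\not\equiv0$ be a kernel with $|X|=m$ and $|Y|\ge1$ that vanishes for large $\diam(X\cup Y)$. Let $\Delta$ be the largest $\diam X$ in its support. Then $Kc-cK$ has a nonzero row of diameter $\Delta+1$.
\end{lemma}

\begin{proof}
Choose $X$ of diameter $\Delta$ in the support of $u$, with $x_1$ minimal if $K=L$. Move its first magnon one step left to obtain $X'$. Only two moves can reduce the diameter of $X'$. One leads back to $X$. The other moves the last magnon left. It does not occur in $L_+$, and for $K=L$ it leads to a point where $u=0$, by minimality of $x_1$. Thus $(Ku)(X')$ is a nonzero multiple of $u(X)$. For (b), apply (a) to a column of $c$ that attains $\Delta$. The rows of $cK$ of diameter $\Delta+1$ vanish.
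\end{proof}

So the lowest block of a local charge has either $n=0$, or $n=1$ and $\nu=0$. In particular, a neutral local charge of $L$ or of $L_+$ is determined by its action on one magnon.

The second tool expresses the absence of diffraction. Let $K$ and $Q$ be commuting operators on a vector space $\cV$, both preserving a subspace $\cC$, and fix $E\in\mathbb C$. Suppose that $\psi\in\cV$ satisfies
\begin{equation}\label{eq:defect}
f=(K-E)\psi\in\cC,\qquad (Q-q)\psi\in\cC .
\end{equation}
We call $f$ a \emph{defect} with value $q$, and say that it is \emph{removable} if $f\in(K-E)\cC$. The defects with a given value form a vector space.

\begin{lemma}\label{lem:defect}
Irremovable defects with distinct values are linearly independent.
\end{lemma}

\begin{proof}
We have $(Q-q)f=(K-E)(Q-q)\psi\in(K-E)\cC$. An irremovable defect therefore represents an eigenvector of $Q$, with eigenvalue $q$, on the quotient $\cC/(K-E)\cC$.
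\end{proof}

\section{Spin wave obstructions}\label{sec:local}

We now prove Theorem~\ref{thm:local}. In Secs.~\ref{sec:one}--\ref{sec:flat} we assume that a neutral, local, $N$-periodic charge $Q$ is not a combination of $\hat n$ and $L$, and deduce that all $\kappa_i$ vanish. Section~\ref{sec:charged} treats $\nu>0$. In a sector with a fixed number of magnons, $\cV$ will be the space of functions with $\psi(X+N)=\zeta\psi(X)$ for a fixed $\zeta\ne0$, and $\cC$ the subspace of those that vanish at large diameter.

\subsection{One-magnon sector}\label{sec:one}

Conjugate all operators by the diagonal operator $\prod_{x\in X}\gamma_x$, where $\gamma_0=1$ and $\gamma_{x+1}=h_x\gamma_x$. This preserves the range and periodicity of neutral operators and leaves $L_0$ unchanged. The amplitudes of $L_+$ become $1$ and $t_i$. On one magnon, $L_+$ is then the shift $(T\psi)(x)=\psi(x+1)$.

Give the string $\sigma^-_X\sigma^+_Y$ the degree $\sum_{y\in Y}y-\sum_{x\in X}x$, so that $L_\pm$ has degree $\pm1$. Then $Q=\sum_kQ_k$ is a finite sum of homogeneous parts. If $d$ is the largest degree present, the two highest parts of $[L,Q]=0$ read
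\begin{equation}\label{eq:top}
[L_+,Q_d]=0,\qquad [L_+,Q_{d-1}]+[L_0,Q_d]=0 .
\end{equation}
On one magnon $Q_d$ acts as $\psi(x)\mapsto c_x\psi(x+d)$. It commutes with $T$, so $c_x$ is a constant, which is nonzero by Lemma~\ref{lem:escape}(b). If $d=1$ or $d=0$, subtracting a multiple of $L$ or $\hat n$ removes this constant, and hence all of $Q_d$. Since $Q$ is not a combination of $L$ and $\hat n$, we may therefore assume
\begin{equation}
d\notin\{0,1\},\qquad Q_d=T^d\ \text{on one magnon}.
\end{equation}
A plane wave $\prod_jz_j^{x_j}$ of well separated magnons has eigenvalue $E=\sum_jz_j$ under $L_+$ and $p_d=\sum_jz_j^d$ under $Q_d$.

\subsection{Two-magnon sector}\label{sec:two}

We first show that $\rho_x=t_xt_{x+2}$ does not depend on $x$. Fix generic complex numbers $E$ and $P$, and put $\zeta=P^N$. For each $N$th root of unity $\omega$, let $z_1,z_2$ be the roots of
\begin{equation}\label{eq:roots}
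z^2-Ez+\omega P=0,
\end{equation}
and let $q_\omega=z_1^d+z_2^d$. These $N$ values are distinct. For $d=-1$ this is clear from $q_\omega=E/(\omega P)$. Otherwise we use $z_1^k+z_2^k=E^k-kE^{k-2}\omega P+\cdots$ for $k=|d|\geq 2$, and divide by $(\omega P)^k$ if $d<0$. Two consecutive powers of $\omega P$ occur, so $q_\omega\equiv q_{\omega'}$ forces $\omega=\omega'$.

Define $\psi_{z_1z_2}(x_1,x_2)=z_1^{x_1}z_2^{x_2}$, multiplied by $1/t_x$ when $(x_1,x_2)=(x+1,x+2)$. This factor cancels the amplitude of the move $(x,x+2)\to(x+1,x+2)$. Hence $f_{z_1z_2}=(L_+-E)\psi_{z_1z_2}$ vanishes unless the magnons are adjacent, and there
\begin{equation}\label{eq:f2}
f_{z_1z_2}(x+1,x+2)=t_x^{-1}(z_1z_2)^{x+1}z_2\,(\rho_xz_2-E).
\end{equation}
By locality $(Q_d-q_\omega)\psi_{z_1z_2}\in\cC$. So $f_{z_1z_2}$ and $f_{z_2z_1}$ are defects with value $q_\omega$. They span a nonzero subspace $F_\omega$ of the $N$-dimensional space of functions in $\cV$ supported on adjacent pairs. By Lemma~\ref{lem:escape}(a), no nonzero function in that space is removable.

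Lemma~\ref{lem:defect} now shows that the sum of the $N$ spaces $F_\omega$ is direct, so each has dimension one. Thus $(\rho_xz_2-E)/(\rho_xz_1-E)$ is independent of $x$. This ratio is an injective function of $\rho_x$, and we conclude that
\begin{equation}
t_xt_{x+2}=\rho>0\quad\text{for all }x .
\end{equation}
Put $\theta=\rho-1$. By Eq.~(\ref{eq:f2}), for any nonzero $z_1,z_2$ the combination
\begin{equation}\label{eq:chi}
\chi=(1-\theta z_1/z_2)\,\psi_{z_1z_2}-(1-\theta z_2/z_1)\,\psi_{z_2z_1}
\end{equation}
satisfies $L_+\chi=(z_1+z_2)\chi$. It also satisfies $Q_d\chi=p_d\chi$, because $(Q_d-p_d)\chi$ lies in $\cC$ and is annihilated by $L_+-z_1-z_2$, so it vanishes by Lemma~\ref{lem:escape}(a).

\subsection{Three-magnon sector}\label{sec:three}

We next show that $t_i=1$ for all $i$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $z_1,z_2,z_3$, and put $E=e_1$ and $\zeta=e_3^N$. On $\mathbb Z^3$ define
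\begin{equation}\label{eq:HL}
\phi(x_1,x_2,x_3)=\sum_{\tau\in S_3}\sgn\tau\prod_{j<k}\Bigl(1-\theta\frac{z_{\tau j}}{z_{\tau k}}\Bigr)\prod_jz_{\tau j}^{x_j}.
\end{equation}
This is the Hall-Littlewood form of the Bethe Ansatz, familiar from $q$-bosons~\cite{Macdonald,Tsilevich}. Pairing the terms that differ by exchanging $\tau1$ and $\tau2$ gives $\phi(x+1,x+1,y)=\theta\phi(x,x+2,y)$, and so
\begin{equation}\label{eq:contact}
E\,\phi(x,x+1,y)=\rho\,\phi(x,x+2,y)+\phi(x,x+1,y+1).
\end{equation}
Let $\psi(X)$ be $\phi(X)$ multiplied by $1/t_x$ for each adjacent pair $(x+1,x+2)$ in $X$.

Where the second gap is at least two, $\psi$ is a sum of products $\chi(x_1,x_2)z_j^{x_3}$, with $\chi$ built from the other two $z$'s. The mirror statement holds for the first gap. It follows that $(Q_d-p_d)\psi\in\cC$, and that $f=(L_+-E)\psi$ vanishes when either gap is at least three. It also vanishes when both gaps equal two, since each amplitude $t_x$ then meets its factor $1/t_x$. So $f$ is a defect with value $p_d$, and it lies in the $3N$-dimensional space of functions supported on $\diam X\le3$.

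Consider $X=(i-1,i,i+2)$. The middle magnon moves between two occupied sites, so its amplitude is $1$. Using Eq.~(\ref{eq:contact}) and $\rho=t_{i-2}t_i$, we get
\begin{align}
f(i-1,i,i+2)&=\frac{\phi(i-1,i+1,i+2)}{t_i}+\frac{\phi(i-1,i,i+3)-E\,\phi(i-1,i,i+2)}{t_{i-2}}\nonumber\\
&=(t_i^{-1}-t_i)\,e_3^{\,i-1}\phi(0,2,3).
\end{align}
When the product in Eq.~(\ref{eq:HL}) is expanded at $(0,2,3)$, six of the eight terms have a repeated exponent and drop out. The other two give $(1+\theta)\det(1,z_j^2,z_j^3)$. Hence
\begin{equation}\label{eq:obstruction}
f(i-1,i,i+2)=(t_i^{-1}-t_i)\,\rho\,e_3^{\,i-1}e_2\prod_{j<k}(z_k-z_j).
\end{equation}

If $f=(L_+-E)u$ with $u\in\cC$, then Lemma~\ref{lem:escape}(a) confines $u$ to blocks of three adjacent magnons. No rightward move takes $(i-1,i,i+2)$ to such a block. A removable defect therefore vanishes at this configuration.

Now suppose that $t_i\ne1$ for some $i$. The power sum $p_d$ is a polynomial in $e_2$. It contains the term $-d\,e_1^{d-2}e_2$ if $d\ge2$, and the term $(e_2/e_3)^{|d|}$ if $d<0$. We can thus fix $e_1$ and $e_3\ne0$ so that $p_d$ is not constant in $e_2$. For all but finitely many $e_2$, the right side of Eq.~(\ref{eq:obstruction}) is nonzero. We obtain irremovable defects with infinitely many values inside one finite-dimensional space, contradicting Lemma~\ref{lem:defect}. Hence $t_i=1$ for all $i$.

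\subsection{Uncorrelated hopping}\label{sec:flat}

When all $t_i$ equal one, the obstruction comes from $L_0$. This case includes the ring with a single nonzero coupling. Identify two-magnon wave functions with antisymmetric functions on $\mathbb Z^2$, and write $\widehat A=A\otimes1+1\otimes A$ for a one-magnon operator $A$. Then $L_+=\widehat T$. The kernel $Q_d-\widehat{T^d}$ commutes with $L_+$ and vanishes for large $\diam(X\cup Y)$, so it is zero by Lemma~\ref{lem:escape}(b).

Write $L_0=\widehat v+L_{\rm int}$, where $L_{\rm int}$ contains the $U_i$ and $V_i$. Write also $Q_{d-1}=\widehat A+B$, where $A$ is the one-magnon block and $B$ vanishes for large $\diam(X\cup Y)$. On one magnon, the second relation in Eq.~(\ref{eq:top}) is $[T,A]+[v,T^d]=0$. On two magnons it therefore reduces to
\begin{equation}\label{eq:born}
[\widehat T,B]+[L_{\rm int},\widehat{T^d}]=0 .
\end{equation}
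Let $z_{1,2}$ solve Eq.~(\ref{eq:roots}) for some $\omega\ne1$, and let $z'_{1,2}$ solve it for $\omega=1$. Apply Eq.~(\ref{eq:born}) to $\det(z_j^{x_k})$, multiply by $\det[(z'_j)^{-x_k}]$, and sum over configurations modulo translation by $N$. All sums are finite. The first commutator drops out, since both waves have the same $E$. The second gives $q_\omega-q_1\ne0$ times the matrix element of $L_{\rm int}$. Up to a nonzero factor, the result is
\begin{equation}
\sum_{x=1}^N\omega^x\Bigl(U_x+\frac{E^2}{P}V_x\Bigr)=0 .
\end{equation}
This holds for generic $E,P$ and for every $\omega\ne1$, so $U_x$ is constant. By Eq.~(\ref{eq:flat}), $\kappa_x$ is then constant and $\kappa_x\kappa_{x+2}=0$. All couplings vanish, which completes the neutral case.

\subsection{Charges that change the magnetization}\label{sec:charged}

We return to the symmetric form of $L$ and let $Q\ne0$ have $\nu\ge1$. Its lowest block has $n=0$, so $u(X)=c(X,\emptyset)$ is a nonzero solution of $Lu=0$. Normalize $\pi$ by $\pi(\emptyset)=1$. It is then bounded above and away from zero on the $\nu$-magnon sector.

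By Eq.~(\ref{eq:H}), $u/\sqrt\pi$ is harmonic for $\mathcal L$. Its modulus is periodic and tends to zero at large diameter, so it attains a maximum. The sector is connected, and the maximum principle makes $u/\sqrt\pi$ constant. This is possible only for $\nu=1$. We may then take $u(x)=w_x:=\sqrt{\pi(\{x\})}>0$.

The next block of $Q$ is
\begin{equation}
Q(X,y)=F(X,y)+c(X,y),\qquad F((x_1,x_2),y)=w_{x_1}\delta_{x_2y}+w_{x_2}\delta_{x_1y}.
\end{equation}
Let $L^{(1)}$ be the one-magnon block of $L$. Since $L^{(1)}w=0$, we have $(L^{(1)}\otimes1+1\otimes L^{(1)})F=FL^{(1)}$ on $\mathbb Z^2$. Hence $Lc-cL$ vanishes on the rows with gap at least three. By Lemma~\ref{lem:escape}(b), $c(X,y)$ is supported on adjacent pairs $X$.

Put $k_x(y)=Q((x,x+1),y)$. Subtracting the identity for $F$ from row $(x,x+2)$ of $LQ=QL$ gives
\begin{multline}\label{eq:row2}
h_xt_xk_{x+1}(y)+h_{x+1}t_{x+1}k_x(y)+V_xF((x,x+2),y)\\
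=h_xF((x+1,x+2),y)+h_{x+1}F((x,x+1),y).
\end{multline}
This recurrence in $x$ is homogeneous unless $y-2\le x\le y$. Since $k_x(y)\to0$ as $|x|\to\infty$, we get $k_x(y)=0$ unless $x\in\{y-1,y\}$. The entries $((y,y+1),y-1)$ and $((y-1,y),y+1)$ of $LQ=QL$ then give
\begin{equation}
k_y(y)=t_{y-1}w_{y+1},\qquad k_{y-1}(y)=t_yw_{y-1}.
\end{equation}
Inserting these values in Eq.~(\ref{eq:row2}) for $y=x+1$, $y=x$ and $y=x+2$, we find
\begin{subequations}
\begin{align}
0&=h_x(t_x^2-1)w_{x+2}+h_{x+1}(t_{x+1}^2-1)w_x,\\
V_xw_{x+2}&=h_{x+1}(1-t_{x-1}t_{x+1})w_{x+1},\\
V_xw_x&=h_x(1-t_xt_{x+2})w_{x+1}.
\end{align}
\end{subequations}
By the first equation, $t_x-1$ either vanishes everywhere or alternates strictly in sign. In the second case the other two equations give $V_x$ opposite signs. So $t_x=1$ and $V_x=0$ for all $x$. Equation~(\ref{eq:flat}) now gives $\kappa_{x+1}=-\kappa_x$ and $\kappa_x\kappa_{x+2}=0$, and all couplings vanish. This completes the proof of Theorem~\ref{thm:local}.

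\section{Quasi-local charges}\label{sec:tails}

We turn to Theorem~\ref{thm:tails}. For uniform couplings $h_i=1$, $v_i=-2$, and
\begin{equation}
t=\sech2\kappa\in(0,1),\qquad U=2+2\tanh2\kappa,\qquad V=-2\tanh2\kappa,\qquad\Lambda=1000/t^3 .
\end{equation}
Within a sector we drop the constant $-2\hat n$ from $L$, so that a magnon $z^x$ has eigenvalue $\varepsilon(z)=z+1/z$. A charge with tails has neither a largest diameter nor a largest degree. Both of these steps in Sec.~\ref{sec:local} must be replaced.

\subsection{Bound states at complex momentum}\label{sec:bound}

The chain has magnon bound states~\cite{VLW}, and a charge with tails could act on them while annihilating single magnons. To exclude this, let $L(\lambda)$ be the restriction of $L$ to $m$-magnon functions with $\psi(X+1)=\lambda\psi(X)$. It is a bounded operator on the $\ell^2$ space of configurations with $x_1=0$. The following statement, which is uniform in $m$, is proved in Appendix~\ref{app:bound}.

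\begin{lemma}\label{lem:bound}
If $m\ge2$ and $|\lambda|\ge20/t$, then $L(\lambda)$ has no eigenvector in $\ell^2$.
\end{lemma}

Suppose that the lowest block $c$ of $Q$ has $|X|=m\ge2$ and $|Y|\ge1$. Then $G=cc^\dagger$ is translation invariant and commutes with $L$. Since $Y$ is nonempty, $\diam(X\cup X')\le\diam(X\cup Y)+\diam(Y\cup X')$. It follows that $G$ obeys Eq.~(\ref{eq:decay}) with $\Lambda$ replaced by any $\Lambda'<\Lambda$. For $x_1=x_1'=0$, put
\begin{equation}
G(\lambda)(X,X')=\sum_{k\in\mathbb Z}G(X,X'+k)\lambda^k .
\end{equation}
The diameter of $X\cup(X'+k)$ is at least $\max(|k|,\diam X,\diam X')$, and the number of configurations grows polynomially with the diameter. So the entries of $G(\lambda)$ are absolutely summable, locally uniformly in $1/\Lambda<|\lambda|<\Lambda$. Thus $G(\lambda)$ is trace class and commutes with $L(\lambda)$. Its trace is analytic, with constant Laurent coefficient $\sum_{X:\,x_1=0}G(X,X)>0$.

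Choose $\lambda$ with $20/t<|\lambda|<\Lambda$ and $\Tr G(\lambda)\ne0$. By Lidskii's theorem, the trace of a trace-class operator is the sum of its eigenvalues~\cite{Simon}. So $G(\lambda)$ has a nonzero eigenvalue. The corresponding eigenspace is finite dimensional and invariant under $L(\lambda)$, which contradicts Lemma~\ref{lem:bound}.

As in the local case, the lowest block must therefore have $n=0$, or $n=1$ and $\nu=0$.

\subsection{Neutral charges}\label{sec:neutral}

The one-magnon block of a neutral $Q$ maps $z^x$ to $q(z)(e^{ip}z)^x$, where $q$ is analytic for $1/\Lambda<|z|<\Lambda$. Conservation gives $q(z)[\varepsilon(e^{ip}z)-\varepsilon(z)]=0$. If $e^{ip}\ne1$, then $q=0$ and hence $Q=0$. Let $e^{ip}=1$. By Sec.~\ref{sec:bound}, it suffices to show that $q=a\varepsilon+b$ with constants $a,b$.

We use the Bethe Ansatz for the full operator $L$, in the region
\begin{equation}\label{eq:region}
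3/\sqrt t<|z_j|<r_0:=3.1/\sqrt t .
\end{equation}
Define
\begin{gather}
\eta(z_1,z_2)=\frac1t\Bigl(1-\frac{Vz_2}{1+z_1z_2}\Bigr),\qquad A(z_1,z_2)=-\frac{t}{z_2}\,\delta(z_2,z_1),\\
\delta(z_1,z_2)=t(z_2+1/z_1)+[U-\varepsilon(z_1)-\varepsilon(z_2)]\,\eta(z_1,z_2).
\end{gather}
The wave $z_1^{x_1}z_2^{x_2}$, multiplied by $\eta(z_1,z_2)$ on adjacent pairs, solves the eigenvalue equation at every gap $\ge2$. At $(x,x+1)$ it leaves the remainder $(z_1z_2)^xz_2\,\delta(z_1,z_2)$. For $m=2,3$ we set
\begin{equation}\label{eq:bethe}
\psi(X)=\sum_{\tau\in S_m}\sgn\tau\prod_{j<k}A(z_{\tau j},z_{\tau k})\prod_jz_{\tau j}^{x_j}\prod_{j:\,x_{j+1}=x_j+1}\eta(z_{\tau j},z_{\tau(j+1)}),
\end{equation}
with $E=\sum_j\varepsilon(z_j)$ and $\lambda=\prod_jz_j$.

For $m=2$ the two remainders cancel, so $L\psi=E\psi$. For $m=3$ it follows as in Sec.~\ref{sec:three} that $f=(L-E)\psi$ vanishes when either gap is at least three. When both gaps equal two, each plane wave satisfies the equation, by the definition of $\eta$ applied to each pair. So $f$ lies in the three-dimensional space of functions with multiplier $\lambda$ supported on $\diam X\le3$.

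Now let $\cV$ consist of the functions with $\psi(X+1)=\lambda\psi(X)$ that are $O(r_0^{\,x_2+\dots+x_m})$ on $x_1=0$. Let $\cC$ consist of those that are bounded on $x_1=0$. Appendix~\ref{app:tails} establishes two facts for $m=3$:
\begin{enumerate}
\item[(i)] Lemma~\ref{lem:defect} applies to $L$ and $Q$ on these spaces, and $f$ is a defect with value $\sum_jq(z_j)$.
\item[(ii)] If $u\in\cC$ and $(L-E)u$ vanishes for $\diam X\ge4$, then $u$ is supported on blocks of three adjacent magnons.
\end{enumerate}
If $f=(L-E)u$ with $u\in\cC$, then (ii) gives $f(0,1,3)=t\,u(0,1,2)$ and $f(0,2,3)=t\lambda\,u(0,1,2)$. So $f$ is irremovable whenever
\begin{equation}
\Omega(z_1,z_2,z_3)=f(0,1,3)-\lambda^{-1}f(0,2,3)\ne0 .
\end{equation}

The function $\Omega$ is rational and does not involve $Q$, so we may test it outside the region~(\ref{eq:region}). Replace $z_j$ by $sz_j$ and let $s\to\infty$. Then $\eta\to1/t$ and $A\to1-\theta z_1/z_2$ with $\theta=t^2-1$. Consequently $s^{-1-x_1-x_2-x_3}f(X)$ tends to the defect of Sec.~\ref{sec:three}. In particular, $s^{-5}\Omega$ tends to the right side of Eq.~(\ref{eq:obstruction}) with $i=1$. Since $t\ne1$, $\Omega$ is not identically zero.

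Let a dot denote $z\,d/dz$. Restrict to the open part of the region~(\ref{eq:region}) where $\Omega\ne0$ and $\dot\varepsilon(z_2)\ne\dot\varepsilon(z_3)$. There the level sets of $(\lambda,E)$ are smooth complex curves. By Lemma~\ref{lem:defect}, $\sum_jq(z_j)$ takes at most three values on each of them, so it is locally constant along them. Therefore
\begin{equation}
\det\bigl(1,\ \dot\varepsilon(z_j),\ \dot q(z_j)\bigr)_{j=1,2,3}=0 .
\end{equation}
Fixing $z_2$ and $z_3$ gives $\dot q=a\dot\varepsilon+a'$ on an open set, and hence on the whole annulus. Neither $\dot q$ nor $\dot\varepsilon$ has a constant Laurent term, so $a'=0$. Thus $q=a\varepsilon+b$, as required.

\subsection{Charges that change the magnetization}

Let $\nu\ge1$. By Sec.~\ref{sec:bound}, the lowest block has $n=0$. The maximum principle of Sec.~\ref{sec:charged} then gives $\nu=1$, $e^{ip}=1$ and a constant $w_x$. The only other step of that section that used a finite range was the claim that $c((x_1,x_2),y)$ is supported on adjacent pairs.

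To recover it, take $|z|=1$ with $z\ne\pm1$ and put $u(g)=\sum_yc((0,g),y)z^y$. The rows of $Lc-cL$ with gap $g\ge3$ vanish, so
\begin{equation}\label{eq:free}
(1+z_1z_2)\,u(g-1)+\Bigl(1+\frac1{z_1z_2}\Bigr)u(g+1)=[\varepsilon(z_1)+\varepsilon(z_2)]\,u(g),\qquad g\ge3,
\end{equation}
with $(z_1,z_2)=(1,z)$. The characteristic roots are $z_1$ and $z_2$, which have modulus one. Since $u$ decays, it vanishes for $g\ge2$. Fourier inversion gives the claim. The rest of Sec.~\ref{sec:charged} now forces $\kappa=0$, and Theorem~\ref{thm:tails} is proved.

\section{Conclusion}\label{sec:conclusion}

We have determined the local conserved quantities of the Ising-Kawasaki chain away from the Heisenberg point. For all finite couplings there are only the trivial ones. This turns the numerical conclusion of~\cite{VLW} into a theorem about local charges, removes the restriction to generic parameters, and extends it to every realization of disorder. For uniform couplings the obstruction~(\ref{eq:obstruction}) is proportional to $t(1-t^2)=\sech2\kappa\,\tanh^22\kappa$. It vanishes at $\kappa=0$ and in the limits $\kappa\to\pm\infty$, where the number of domain walls becomes conserved~\cite{VLW}.

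Sections~\ref{sec:one}--\ref{sec:three} use only the rightward amplitudes, so they apply to other rates. Let the amplitudes across bond $i$ be nonzero numbers $h_i$, $h_it_i$, $h_it_i'$, $h_iu_i$ for $(n_{i-1},n_{i+2})=(0,0),(0,1),(1,0),(1,1)$. The same steps hold with $\rho_x=t_xt'_{x+2}$, and with $u_i/t_i-t_i'$ in place of $t_i^{-1}-t_i$. If $u_i\ne t_it'_i$ on even one bond, there is no extra neutral local charge. This covers Metropolis rates at uniform $\kappa\ne0$, and the driven lattice gases of~\cite{KLS} whose rates satisfy this inequality.

Two questions remain open. We have not proved Wigner level statistics. We have also not excluded tails that decay more slowly than in Eq.~(\ref{eq:decay}). The constant $\Lambda$ was not optimized, but reaching arbitrarily slow exponential decay by this method would require control of many-magnon bound states near real momenta.

\appendix

\section{Absence of bound states at large $|\lambda|$}\label{app:bound}

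We prove Lemma~\ref{lem:bound}. Let $L(\lambda)\psi=E\psi$ with $\psi\in\ell^2$. Write $\psi=(\psi_g)_{g\ge1}$, where $g=x_2-x_1$ and $\psi_g$ belongs to the $\ell^2$ space $\mathcal K$ of the remaining gaps. For $m=2$ we have $\mathcal K=\mathbb C$.

Let $R$ be the operator on $\mathcal K$ that describes a rightward move of the second magnon when $g\ge2$, and let $R_1$ be the same operator when $g=1$. Both are weighted partial shifts of norm at most one. Let $D=D^\dagger$ contain the moves of magnons $3,\dots,m$ and the interactions among magnons $2,\dots,m$. The eigenvalue equation reads
\begin{subequations}\label{eq:rows}
\begin{align}
E\psi_1&=(D+U')\psi_1+(t\lambda^{-1}+R_1)\psi_2,\\
E\psi_2&=(t\lambda+R_1^\dagger)\psi_1+(D+V)\psi_2+(\lambda^{-1}+R)\psi_3,\\
E\psi_g&=(\lambda+R^\dagger)\psi_{g-1}+D\psi_g+(\lambda^{-1}+R)\psi_{g+1},\qquad g\ge3. \label{eq:rowg}
\end{align}
\end{subequations}
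Here $U'$ is diagonal with entries $U$ or $U+V$. Thus $\|U'\|\le4$ and $|V|\le2$.

Define $\cN$ on $\ell^2(\mathbb Z;\mathcal K)$ by the right side of Eq.~(\ref{eq:rowg}), for all $g\in\mathbb Z$. With $S$ the unitary shift in $g$,
\begin{equation}
\cN=(\lambda S+\lambda^{-1}S^\dagger)+(SR^\dagger+D+S^\dagger R).
\end{equation}
The second bracket is self-adjoint and commutes with $S$, so $\cN$ is normal. If $\xi_g=0$ for $g<k$, the component $k-1$ of $(\cN-E)^\dagger\xi$ is $(\bar\lambda+R)\xi_k$. Therefore
\begin{equation}\label{eq:normal}
(|\lambda|-1)\|\xi_k\|\le\|(\cN-E)^\dagger\xi\|=\|(\cN-E)\xi\| .
\end{equation}
This bound involves neither $E$ nor $\|D\|$, which is why the result is uniform in $m$.

Take $\xi_1=t\psi_1$, $\xi_g=\psi_g$ for $g\ge2$, and $\xi_g=0$ otherwise. Put $a=\|\xi_1\|$ and $b=\|\xi_2\|$. By Eq.~(\ref{eq:rows}), $(\cN-E)\xi$ vanishes except at $g=0,1,2$, where its components are
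\begin{equation}\label{eq:comp}
(\lambda^{-1}+R)\xi_1,\qquad -U'\xi_1+[(1-t^2)\lambda^{-1}+R-tR_1]\xi_2,\qquad (R^\dagger-R_1^\dagger/t)\xi_1-V\xi_2 .
\end{equation}
Their norms are at most $2a$, $4a+3b$ and $2a/t+2b$. Equation~(\ref{eq:normal}) with $k=1$ gives
\begin{equation}
(|\lambda|-9/t)\,a\le5b .
\end{equation}
Next, set the component $\xi_1$ to zero. Applying $\cN-E$ to the new vector leaves two components, $(\lambda^{-1}+R)\xi_2$ and $-(\lambda+R_1^\dagger/t)\xi_1-V\xi_2$, in terms of the original $\xi$. Equation~(\ref{eq:normal}) with $k=2$ gives
\begin{equation}
(|\lambda|-5)\,b\le(|\lambda|+1/t)\,a .
\end{equation}
For $|\lambda|\ge20/t$ we have $|\lambda|+1/t\le2(|\lambda|-9/t)$. The two inequalities then imply $15b\le10b$, so $a=b=0$. All components in Eq.~(\ref{eq:comp}) vanish, and Eq.~(\ref{eq:normal}) gives $\xi_k=0$ for $k=3,4,\dots$ in turn. Hence $\psi=0$.

\section{Estimates for two and three magnons}\label{app:tails}

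We prove statements (i) and (ii) of Sec.~\ref{sec:neutral}. Note that $r_0^6<888/t^3<\Lambda$.

\subsection{Action of the charge}

Let $m\in\{2,3\}$. A function in $\cV$ is bounded by a multiple of the weight $(|\lambda|/r_0^{m-1})^{x_1}r_0^{\,x_2+\dots+x_m}$, where $1\le|\lambda|/r_0^{m-1}\le r_0$. A function in $\cC$ is bounded by a multiple of the weight $|\lambda|^{x_1}$. A neutral string of diameter $\ell$ changes each ordered coordinate by at most $\ell$, so it changes either weight by a factor of at most $r_0^{3\ell}$. Only $O((1+\ell)^3)$ such strings act on a given configuration. By Eq.~(\ref{eq:decay}), $Q$ therefore acts on $\cV$ and on $\cC$ by absolutely convergent sums, and it commutes with $L$ there.

Let $\psi$ be given by Eq.~(\ref{eq:bethe}). Fix $X$ with $x_1=0$ and largest gap $g\ge3$, and split $X$ at that gap into two clusters. Wherever the clusters are at distance at least two, $\psi$ agrees with a sum $\tilde\psi$ of products of cluster wave functions. The function $\tilde\psi$ is defined for all relative positions of the clusters.

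Suppose that the cluster wave functions are eigenfunctions of $Q$, with eigenvalue the sum of $q(z_j)$ over the cluster. Then $\tilde\psi$ is an eigenfunction of $Q\otimes1+1\otimes Q$ with eigenvalue $\sum_jq(z_j)$. Strings of diameter at most $g-2$ contribute equally to $(Q\psi)(X)$ and to $[(Q\otimes1+1\otimes Q)\tilde\psi](X)$. Since $x_2+\dots+x_m\le3g$, the remaining strings give
\begin{equation}
\Bigl|\Bigl(Q-\sum_jq(z_j)\Bigr)\psi(X)\Bigr|\le C\,r_0^{3g}\sum_{\ell\ge g-1}\ell^3\Bigl(\frac{r_0^3}{\Lambda}\Bigr)^{\ell}\le C'g^3\Bigl(\frac{r_0^6}{\Lambda}\Bigr)^g .
\end{equation}
This is bounded, so $u=(Q-\sum_jq(z_j))\psi$ lies in $\cC$.

For $m=2$ the clusters are single magnons and the supposition holds. In addition $(L-E)u=0$, so $u(0,g)$ obeys Eq.~(\ref{eq:free}). Both characteristic roots now have modulus greater than one, and boundedness forces $u(0,g)=0$ for $g\ge2$. The equation at gap two then reads $t(1+z_1z_2)u(0,1)=0$. Hence $u=0$, and the two-magnon wave is an eigenfunction of $Q$. The supposition therefore holds for $m=3$ as well, which proves (i).

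\subsection{Bounded solutions}

Let $u$ be as in (ii), and let $M$ be the supremum of $|u(0,x_2,x_3)|$ over $x_3\ge3$. For such a configuration, evaluate $(L-E)u=0$ at $(0,x_2+1,x_3+1)$. The rightward move of the first magnon contributes $\lambda\,u(0,x_2,x_3)$, with an amplitude of at least $t$. There are at most five other moves, and each contributes at most $M$ in modulus, since $|\lambda|>1$. The diagonal entry of $L$ is $0$, $U$, $V$ or $2V$, so its modulus is at most four. Thus
\begin{equation}
t|\lambda|\,M\le(9+|E|)\,M .
\end{equation}
In the region~(\ref{eq:region}) we have $t|\lambda|>27/\sqrt t$ and $9+|E|<20/\sqrt t$. Hence $M=0$, which proves (ii).

\end{document}
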